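\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\T}{\otimes}
\newcommand{\bg}{\overline{g}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\sort}{\mathrm{sort}}

\begin{document}

\title{Log-concavity and reduced Kronecker coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bg(\la,\mu,\nu)$ be the reduced Kronecker coefficients, i.e.\ the stable tensor
product multiplicities of the symmetric groups. Gui conjectured that these numbers do not
decrease when $\la$ and $\mu$ are replaced by their average, or when the parts of $\la$ and
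$\mu$ are sorted and dealt out alternately. We disprove both conjectures. The averaged
coefficient can vanish while the original one is as large as $e^{cn\log n}$, where $n$ is the
number of boxes. We also determine what happens when the partitions are stretched.
The averaging inequality holds for every triple of partitions after any sufficiently
divisible stretching. The sorting inequality can fail for all stretchings at once.
\end{abstract}

\maketitle

\section*{Introduction}
Let $g(\al,\be,\ga)$ be the Kronecker coefficients of the symmetric group $S_n$.
For a partition $\la$ and large $n$ we write $\la[n]=(n-|\la|,\la_1,\la_2,\dots)$.
The numbers $g(\la[n],\mu[n],\nu[n])$ do not depend on $n$ for large $n$ (see \cite{M},
\cite{Li}). Their stable value $\bg(\la,\mu,\nu)$ is called the reduced Kronecker coefficient.
If $|\nu|=|\la|+|\mu|$, it equals the Littlewood--Richardson coefficient $c_{\la\mu}^\nu$.

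The coefficients $c_{\la\mu}^\nu$ weakly increase when the pair $\la,\mu$ is made more
balanced. Lam, Postnikov and Pylyavskyy \cite{LPP} proved this for averaging, as conjectured by
Okounkov, and for sorting, as conjectured by Fomin, Fulton, Li and Poon. Speyer \cite{Sp}
recently proved a general form of these inequalities. For skew shapes and for affine
Lie algebras see \cite{LN}, \cite{Fei}, \cite{GJ}.

Gui \cite{Gui} conjectured that both inequalities of \cite{LPP} extend to all reduced
Kronecker coefficients (see also \cite[Section 12]{CCPS}). The first conjecture is
\begin{equation}\label{mid}
\bg\left(\frac{\la+\mu}{2},\frac{\la+\mu}{2},\nu\right)\ge \bg(\la,\mu,\nu)
\end{equation}
whenever all parts of $\la+\mu$ are even. For the second, list the parts of $\la$ and $\mu$
together in weakly decreasing order. Let $\sort_1(\la,\mu)$ consist of the parts in odd
positions and $\sort_2(\la,\mu)$ of those in even positions. The conjecture is
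\begin{equation}\label{sort}
\bg(\sort_1(\la,\mu),\sort_2(\la,\mu),\nu)\ge \bg(\la,\mu,\nu).
\end{equation}
Special cases, including that of one-row partitions, are proved in \cite{Gui}.

In this paper we show that both conjectures are false. For instance,
\[
\bg((5,5,1,1),(3,3,3,3),(1^{16}))=1,\qquad \bg((4,4,2,2),(4,4,2,2),(1^{16}))=0.
\]
Moreover, \eqref{mid} cannot be repaired by a multiplicative factor or by an exponential
error term: we construct triples for which the left hand side is zero and the right hand side
grows superexponentially in the number of boxes.

The two inequalities behave differently under the stretching
$(\la,\mu,\nu)\mapsto (N\la,N\mu,N\nu)$. We give a triple which violates \eqref{sort} for
every $N$. On the other hand, we prove that every triple satisfies \eqref{mid} for all
sufficiently divisible $N$, and that the midpoint may be replaced by any rational point
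of the segment from $(\la,\mu)$ to $(\mu,\la)$. The corresponding inequality between the leading
terms in $N$ is an instance of Okounkov's Brunn--Minkowski principle \cite{O}. Our statement
compares the coefficients themselves, so we also have to treat the case of equal leading terms.

Our counterexamples come from the terms of lowest degree in the generating function of the
numbers $\bg$. These terms are given by ordinary Kronecker coefficients. The resulting
identity is due to Ikenmeyer and Panova \cite{IP}; we use it together with the accompanying
vanishing statement. The failure of the averaging inequality for ordinary Kronecker
coefficients was pointed out in \cite{Gui}.

Finally, we note that our counterexamples to \eqref{mid} have at least four rows. We do not
decide whether \eqref{mid} holds when $\la$ and $\mu$ have two or three rows.

The plan of the paper is the following.\\
\noindent In Section $1$ we fix notations and collect facts about Kronecker coefficients.\\
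\noindent In Section $2$ we compute the lowest degree terms of the generating function.\\
\noindent In Section $3$ we formulate the theorems and give examples.\\
\noindent Sections $4$ and $5$ contain the proofs: the counterexamples are constructed in
Section $4$ and the stretched inequality is proved in Section $5$.

\section{Kronecker coefficients}
\subsection{Notations}
For a partition $\la$ we denote by $|\la|$ its size, by $\ell(\la)$ its number of rows and by
$\la'$ its conjugate. Sums and multiples of partitions are taken part by part, and
$\la\cap\mu$ is the intersection of the Young diagrams. The partition $\la\cup\mu$ consists
of all parts of $\la$ and of $\mu$, and $(a^d)$ is the rectangle with $d$ rows of length $a$.

For $\al\vdash n$ let $[\al]$ be the corresponding irreducible complex $S_n$-module and let
$f^\al=\dim [\al]$. The Kronecker coefficients
\[
g(\al,\be,\ga)=\dim([\al]\T[\be]\T[\ga])^{S_n}
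\]
are symmetric in the three arguments. We set $g(\al,\be,\ga)=0$ unless the three sizes are equal.
Tensoring with the sign representation conjugates a partition, so
\begin{equation}\label{sign}
g(\al,\be,\ga')=g(\al,\be',\ga).
\end{equation}

Let $x=(x_1,\dots,x_d)$, $y$, $z$ be finite sets of variables. We write $xy$ for the
collection of all products $x_iy_j$, and similarly for $xz$, $yz$, $xyz$. For a collection $A$ of
nonconstant monomials we set $\Omega(A)=\prod_{m\in A}(1-m)^{-1}$. Let $s_\la$ be the Schur
polynomials and $h_n=s_{(n)}$. We use the standard identities (see \cite[Chapter 7]{St})
\begin{gather}
s_\ga(xy)=\sum_{\al,\be} g(\al,\be,\ga)s_\al(x)s_\be(y),\label{cop}\\
h_n(xyz)=\sum_{\al,\be,\ga\vdash n} g(\al,\be,\ga)s_\al(x)s_\be(y)s_\ga(z).\label{triple}
\end{gather}

\subsection{The stable case: generating function and the algebra $Q$}\label{stable}
The following formula goes back to Littlewood \cite{Li} and Brion \cite{Br}. We include a proof.

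\begin{prop}
The numbers $g(\la[n],\mu[n],\nu[n])$ stabilize, and
\begin{equation}\label{gen}
\sum_{\la,\mu,\nu}\bg(\la,\mu,\nu)s_\la(x)s_\mu(y)s_\nu(z)=\Omega(xy,xz,yz,xyz).
\end{equation}
\end{prop}
\begin{proof}
Let $\pi=\la[n]$ be a partition of $n$ with at most $d+1$ rows. Write $s_\pi(1,x)$ as a ratio of
alternants and expand the numerator along the row of the variable $1$. This gives
\[
s_\pi(1,x)\prod_{i=1}^d(1-x_i)=\sum_{j=1}^{d+1}(-1)^{j-1}
s_{(\pi_1+1,\dots,\pi_{j-1}+1,\pi_{j+1},\dots,\pi_{d+1})}(x).
\]
The first term is $s_\la(x)$. The other terms have degree at least $n/2$, since
$\pi_j\le n/2$ for $j\ge 2$.

Now replace $x,y,z$ in \eqref{triple} by $(1,x),(1,y),(1,z)$ and divide by $\Omega(x,y,z)$.
In degrees less than $n/2$ the left hand side becomes $\Omega(xy,xz,yz,xyz)$ and the right hand
side becomes $\sum g(\la[n],\mu[n],\nu[n])s_\la(x)s_\mu(y)s_\nu(z)$.
\end{proof}

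Applying the Cauchy identity in the variables $z$, we obtain
\begin{equation}\label{gennu}
\sum_{\la,\mu}\bg(\la,\mu,\nu)s_\la(x)s_\mu(y)=\Omega(xy)\,s_\nu(x,y,xy).
\end{equation}

Formula \eqref{gen} also has a ring-theoretic meaning. Let $E$, $F$, $G$ be three copies of
$\bC^d$ and let
\[
W=(E\T F)\oplus(E\T G)\oplus(F\T G)\oplus(E\T F\T G).
\]
Then \eqref{gen} is the character of the symmetric algebra $S(W)$ as a module over
$GL(E)\times GL(F)\times GL(G)$. Let $U$ be the product of the three groups of upper
unitriangular matrices. The algebra of highest weight vectors is graded by weights:
\[
Q=S(W)^U=\bigoplus_{\la,\mu,\nu}Q_{\la,\mu,\nu},\qquad \dim Q_{\la,\mu,\nu}=\bg(\la,\mu,\nu),
\]
where the partitions have at most $d$ rows. The algebra $Q$ is a normal domain, being a ring
of invariants of a normal domain. It is finitely generated by the theorem of Had\v ziev and
Grosshans on invariants of maximal unipotent subgroups (see \cite[Theorem 9.4]{Gr}).
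Interchanging $E$ and $F$ defines an algebra automorphism $\sigma$ of $Q$ such that
\[
\sigma(Q_{\la,\mu,\nu})=Q_{\mu,\la,\nu}.
\]

\section{Terms of lowest degree}
We grade the series \eqref{gennu} by the total degree in $x$ and $y$. For suitable $\nu$
its lowest component can be written explicitly.

\begin{prop}\label{low}
Let $a,d\ge 1$, let $\ga$ be a partition with $\ga_1\le a$, and let $\al$, $\be$ be partitions
with at most $d$ rows such that $|\al|+|\be|=2|\ga|$. Then
\[
\bg\bigl(\al+(a^d),\ \be+(a^d),\ (a^{2d})\cup\ga\bigr)=
\begin{cases}
g(\al,\be,\ga), & \text{if } |\al|=|\be|,\\
0, & \text{otherwise}.
\end{cases}
\]
\end{prop}
\begin{proof}
Put $\nu=(a^{2d})\cup\ga$ and let each of $x$, $y$ consist of $d$ variables. We have
\[
s_\nu(x,y,xy)=\sum_{\kappa\subset\nu}s_\kappa(x,y)\,s_{\nu/\kappa}(xy).
\]
The term labeled by $\kappa$ is homogeneous of degree $2|\nu|-|\kappa|$. It vanishes unless
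$\ell(\kappa)\le 2d$, i.e.\ unless $\kappa\subset(a^{2d})$. Hence all nonzero terms have degree
at least
\[
2|\nu|-2ad=2ad+2|\ga|,
\]
and only $\kappa=(a^{2d})$ contributes in this degree. The constant term of $\Omega(xy)$ is $1$.
By \eqref{cop}, the component of degree $2ad+2|\ga|$ of \eqref{gennu} is therefore
\[
(x_1\cdots x_d\,y_1\cdots y_d)^a s_\ga(xy)=
\sum_{\al,\be}g(\al,\be,\ga)\,s_{\al+(a^d)}(x)\,s_{\be+(a^d)}(y).
\]
The products $s_\la(x)s_\mu(y)$ with $\ell(\la),\ell(\mu)\le d$ are linearly independent, so we can
compare coefficients.
\end{proof}

\begin{rem}
The case $|\al|=|\be|$ is the identity of \cite{IP}, where the two rectangles have
$\ell(\al)$ and $\ell(\be)$ rows and $a=\ga_1$. We add the same rectangle to $\al$ and $\be$,
because this operation commutes with averaging and sorting.
\end{rem}

\section{Averaging, sorting and stretching}
We now formulate our results. They are proved in Sections \ref{comb} and \ref{geom}.

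\subsection{Averaging}
\begin{thm}\label{small}
For $d\ge 4$ let
\[
\la=(5,5,1^{d-2}),\qquad \mu=(3^4,1^{d-4}),\qquad \nu=(1^{2d+8}).
\]
Then $\bg(\la,\mu,\nu)=1$ and $\bg(\frac{\la+\mu}{2},\frac{\la+\mu}{2},\nu)=0$.
In particular, inequality \eqref{mid} is false.
\end{thm}

\begin{example}
Let $d=4$ and let $V$ be the reflection representation of $S_n$. For all large $n$ the module
$\Lambda^{16}V=[n-16,1^{16}]$ occurs in
\[
[n-12,5,5,1,1]\T[n-12,3,3,3,3],
\]
but does not occur in the tensor square of $[n-12,4,4,2,2]$.
\end{example}

The difference between the two sides of \eqref{mid} can be much larger.

\begin{thm}\label{large}
For every $r\ge 1$ there exist partitions $\la,\mu\vdash 132r^2$ and $\nu\vdash 192r^2$ such that
all parts of $\la+\mu$ are even and
\[
\bg(\la,\mu,\nu)\ge e^{-9r}\sqrt{(r^2)!},\qquad
\bg\left(\frac{\la+\mu}{2},\frac{\la+\mu}{2},\nu\right)=0.
\]
\end{thm}

\begin{rem}
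If three partitions have at most $n$ boxes in total, then $Q_{\la,\mu,\nu}$ consists of
polynomials of degree at most $n$ in $O(n^3)$ variables, so
$\log\bg(\la,\mu,\nu)=O(n\log n)$. Thus the growth in Theorem \ref{large} is the fastest
possible, up to the constant in the exponent.
\end{rem}

\subsection{Sorting}
\begin{thm}\label{sorting}
Let $\la=(3,1)$, $\mu=(2,2)$ and $\nu=(1^6)$. Then for every $N\ge 1$
\[
\bg(N\la,N\mu,N\nu)=1,\qquad
\bg(\sort_1(N\la,N\mu),\sort_2(N\la,N\mu),N\nu)=0.
\]
In particular, inequality \eqref{sort} is false.
\end{thm}

\begin{rem}
Here the sorted pair $(3,2)$, $(2,1)$ is also the union and the intersection of the diagrams of
$\la$ and $\mu$. So the cell transfer inequality of \cite{LPP} does not extend to reduced
Kronecker coefficients either.
\end{rem}

\subsection{The stretched inequality}
In contrast to Theorem \ref{sorting}, no triple violates \eqref{mid} at all scales.

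\begin{thm}\label{stretch}
Let $\la,\mu,\nu$ be arbitrary partitions and let $0<t<1$ be a rational number. Put
\[
\la^t=t\la+(1-t)\mu,\qquad \mu^t=(1-t)\la+t\mu.
\]
There exists a positive integer $N_0$ such that $N_0\la^t$ and $N_0\mu^t$ are partitions and
\[
\bg(N\la^t,N\mu^t,N\nu)\ge\bg(N\la,N\mu,N\nu)
\]
for all positive multiples $N$ of $N_0$. If $|\la|=|\mu|=|\nu|$, the same statement holds for
the ordinary Kronecker coefficients.
\end{thm}

The number $N_0$ given by our proof depends on $\la,\mu,\nu$ and $t$.

\begin{rem}
For nonvanishing alone a factor $2$ is enough when $t=1/2$. Indeed, if
$0\ne u\in Q_{\la,\mu,\nu}$, then $0\ne u\,\sigma(u)\in Q_{\la+\mu,\la+\mu,2\nu}$. This is the
argument used for Kac--Moody algebras in \cite[Proposition 3.8]{GJ}. It follows that the averaged
triples in Theorems \ref{small} and \ref{large} violate saturation. The failure of saturation
for reduced Kronecker coefficients was discovered by Pak and Panova \cite{PP}.
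\end{rem}

\section{The counterexamples}\label{comb}
We begin with the two explicit statements.

\begin{proof}[Proof of Theorem \ref{small}]
Let $\al=(4,4)$, $\be=(2^4)$, $\theta=(\al+\be)/2=(3,3,1,1)$ and $\ga=(1^8)$. Then
\[
\la=\al+(1^d),\quad \mu=\be+(1^d),\quad \frac{\la+\mu}{2}=\theta+(1^d),\quad \nu=(1^{2d})\cup\ga.
\]
By \eqref{sign}, for $\xi,\zeta\vdash 8$ the coefficient $g(\xi,\zeta,\ga)$ equals $1$ if
$\xi=\zeta'$ and equals $0$ otherwise. We have $\al=\be'$, while $\theta'=(4,2,2)\ne\theta$.
Now apply Proposition \ref{low} with $a=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sorting}]
We use Proposition \ref{low} with $d=2$, $a=N$ and $\ga=(N,N)$, so that $(a^{2d})\cup\ga=N\nu$.
The pair $N\la,N\mu$ corresponds to $\al=(2N)$, $\be=(N,N)$. Since $[\al]$ is trivial and
$\be=\ga$, the coefficient equals $1$. The sorted pair $(3N,2N)$, $(2N,N)$ corresponds to
$\al=(2N,N)$, $\be=(N)$. Here $|\al|+|\be|=2|\ga|$ but $|\al|\ne|\be|$, so the coefficient is zero.
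\end{proof}

For Theorem \ref{large} we need two lemmas. The first one is standard; its last assertion
is Dvir's bound \cite{D}.

\begin{lem}\label{res}
Let $\al,\be\vdash n$ and $\tau\vdash k$, where $k\le n$. Then
\begin{equation}\label{frob}
\sum_{\eta}g(\al,\be,\eta)=\sum_{\kappa\vdash n-k}\ \sum_{\rho,\pi\vdash k}
c^\al_{\kappa\rho}\,c^\be_{\kappa\pi}\,g(\rho,\pi,\tau),
\end{equation}
where $\eta$ runs over the partitions of $n$ such that $\eta/\tau$ is a horizontal strip.
In particular, $g(\al,\be,\eta)>0$ implies $\eta_1\le|\al\cap\be|$.
\end{lem}
\begin{proof}
Let $M$ be the module induced from the module $[n-k]\boxtimes[\tau]$ of
$S_{n-k}\times S_k$. By the Pieri rule the left hand side of \eqref{frob} is
$\dim\mathrm{Hom}_{S_n}(M,[\al]\T[\be])$. The restriction of $[\al]$ to $S_{n-k}\times S_k$
contains $[\kappa]\boxtimes[\rho]$ with multiplicity $c^\al_{\kappa\rho}$, and similarly for
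$[\be]$. So Frobenius reciprocity gives the right hand side.

Now assume that $g(\al,\be,\eta)>0$ and take $\tau=(\eta_2,\eta_3,\dots)$. Then $\eta/\tau$ is a
horizontal strip of size $\eta_1$. Hence some term on the right is nonzero, and the
corresponding $\kappa\vdash\eta_1$ is contained in both $\al$ and $\be$.
\end{proof}

The next lemma provides a large coefficient whose partitions have few rows and columns.
The proof uses a dimension count of the kind employed in \cite{PPY}.
Let $p(k)$ be the number of partitions of $k$. We recall that
$p(k)\le e^{\pi\sqrt{2k/3}}\le e^{3\sqrt k}$.

\begin{lem}\label{big}
Let $k=r^2$. There exist $\rho,\tau\vdash k$, each with fewer than $5r$ rows and fewer than
$5r$ columns, such that
\[
g(\rho,\rho,\tau)\ge \tfrac12 e^{-9r/2}\sqrt{k!}.
\]
\end{lem}
\begin{proof}
Call a partition of $k$ long if it has at least $5r$ rows or at least $5r$ columns, and short
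otherwise. By the Robinson--Schensted correspondence, the sum of $(f^\tau)^2$ over the long $\tau$
counts the permutations in $S_k$ with a monotone subsequence of length $5r$.
Summing over the positions of such a subsequence and using $m!\ge(m/e)^m$, we get
\begin{equation}\label{long}
\frac{1}{k!}\sum_{\tau\text{ long}}(f^\tau)^2\le\frac{2}{(5r)!}\binom{k}{5r}
\le 2\left(\frac e5\right)^{10r}\le 2e^{-6r}\le\frac12e^{-3r}.
\end{equation}
Choose $\rho\vdash k$ with maximal $f^\rho$. Then $(f^\rho)^2\ge k!/p(k)\ge e^{-3r}k!$, so
$\rho$ is short.

The module $[\rho]\T[\tau]$ contains $g(\rho,\rho,\tau)$ copies of $[\rho]$, hence
$g(\rho,\rho,\tau)\le f^\tau$. Also $\sum_\tau g(\rho,\rho,\tau)f^\tau=(f^\rho)^2$.
Together with \eqref{long} this gives
\[
\sum_{\tau\text{ short}}g(\rho,\rho,\tau)f^\tau\ge\tfrac12e^{-3r}k!.
\]
By the Cauchy--Schwarz inequality $\sum_\tau f^\tau\le\sqrt{p(k)k!}\le e^{3r/2}\sqrt{k!}$.
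Therefore some short $\tau$ satisfies the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Put $k=r^2$ and $n=72r^2$. Consider the following partitions of $n$:
\[
\al=((12r)^{6r}),\qquad \be=\al'=((6r)^{12r}),\qquad
\theta=\frac{\al+\be}{2}=((9r)^{6r},(3r)^{6r}).
\]
We have $\theta'=((12r)^{3r},(6r)^{6r})$ and hence
\begin{equation}\label{cap}
|\theta\cap\theta'|=3r(9r+6r+3r)=54r^2.
\end{equation}

Take $\rho$ and $\tau$ from Lemma \ref{big}. The diagram of $\rho$ fits into the rectangle $\al$.
Let $\kappa$ be its complement in $\al$, rotated by $180$ degrees. Then $c^\al_{\kappa\rho}=1$.
Formula \eqref{frob} for the pair $\al,\al$ gives
\[
\sum_\eta g(\al,\al,\eta)\ge g(\rho,\rho,\tau),
\]
where $\eta/\tau$ is a horizontal strip of size $n-k$. Every such $\eta$ satisfies
\[
\eta_1\ge n-k=71r^2,\qquad \ell(\eta)\le\ell(\tau)+1\le 5r.
\]
It is determined by $(\eta_2,\eta_3,\dots)$, which has at most $k$ boxes. So the sum has at most
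$(k+1)p(k)\le(r^2+1)e^{3r}$ terms. Since $2(r^2+1)\le e^{3r/2}$ for $r\ge1$, one of these
partitions $\eta$ satisfies
\[
g(\al,\al,\eta)\ge e^{-9r}\sqrt{k!}.
\]

Put $\ga=\eta'$. By \eqref{sign},
\[
g(\al,\be,\ga)=g(\al,\al,\eta)\ge e^{-9r}\sqrt{k!},\qquad
g(\theta,\theta,\ga)=g(\theta,\theta',\eta)=0.
\]
The last equality follows from Lemma \ref{res} and \eqref{cap}, because $\eta_1>54r^2$.

Finally, $\ga_1\le5r$ and the partitions $\al,\be,\theta$ have at most $12r$ rows. Let
$a=5r$, $d=12r$ and
\[
\la=\al+(a^d),\qquad\mu=\be+(a^d),\qquad\nu=(a^{2d})\cup\ga.
\]
Then $|\la|=|\mu|=132r^2$, $|\nu|=192r^2$ and $(\la+\mu)/2=\theta+(a^d)$.
The theorem now follows from Proposition \ref{low}.
\end{proof}

\section{Stretched coefficients}\label{geom}
\subsection{Hilbert polynomials}
We use two facts about Cartier divisors on an irreducible complex projective variety $Y$
of dimension $r\ge1$. First, if $H_1$ and $H_2$ are nef and big and $p,q>0$, then
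\begin{equation}\label{KT}
\bigl((pH_1+qH_2)^r\bigr)^{1/r}\ge p\,(H_1^r)^{1/r}+q\,(H_2^r)^{1/r},
\end{equation}
and equality implies that $H_1$ and $H_2$ are numerically proportional. The inequality is due to
Khovanskii and Teissier (see \cite[Section 1.6]{La}), and the equality case is
\cite[Theorem D and Corollary E]{BFJ}. Second, both the ampleness of a divisor $D$ and the
Euler characteristic $\chi(Y,D)$ depend only on the numerical class of $D$ (see \cite{K}).

\begin{lem}\label{hilb}
Let $Z$ be a normal irreducible projective variety with an ample Cartier divisor $H$.
Let $Y\subset Z\times Z$ be an irreducible closed subvariety such that both projections
$\pi_1,\pi_2:Y\to Z$ are surjective. Put $H_i=\pi_i^*H$. Then for any positive integers $p,q$
and all large $k$
\[
\chi(Y,k(pH_1+qH_2))\ge\chi(Z,k(p+q)H).
\]
\end{lem}
\begin{proof}
Let $r=\dim Z$. If $r=0$, both sides equal $1$, so we assume $r\ge1$.
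The divisor $pH_1+qH_2$ is ample. Hence the two sides are polynomials in $k$ of degrees $\dim Y$
and $r$ with positive leading coefficients. This proves the lemma if $\dim Y>r$.

Now let $\dim Y=r$. Then each $\pi_i$ is generically finite and $H_i^r=\deg(\pi_i)H^r$.
So $H_1$ and $H_2$ are nef and big, and \eqref{KT} gives
\[
(pH_1+qH_2)^r\ge(p+q)^rH^r.
\]
If this inequality is strict, it suffices to compare the leading coefficients.

Suppose that equality holds. Then $\deg\pi_1=\deg\pi_2=1$ and \eqref{KT} is an equality.
Thus $H_1$ and $H_2$ are numerically proportional. Since $H_1^r=H_2^r$, they are numerically
equivalent. It follows that $2H_1$ is numerically equivalent to the ample divisor $H_1+H_2$.
So $H_1$ is ample and $\pi_1$ is finite. A finite birational morphism onto a normal variety is an
isomorphism. Therefore for all $k$
\[
\chi(Y,k(pH_1+qH_2))=\chi(Y,k(p+q)H_1)=\chi(Z,k(p+q)H).\qedhere
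\]
\end{proof}

\subsection{Proof of Theorem \ref{stretch}}
Write $t=p/(p+q)$ with positive integers $p$ and $q$. Fix $d\ge1$ such that $\la,\mu,\nu$ have
at most $d$ rows, and let $Q$ and $\sigma$ be as in Section \ref{stable}. Consider the graded algebra
\[
A=\bigoplus_{N\ge0}A_N,\qquad A_N=Q_{N\la,N\mu,N\nu}.
\]
It is the algebra of torus invariants in $Q[v]$, where $v$ is a variable of weight
$-(\la,\mu,\nu)$. Hence $A$ is a finitely generated normal domain with $A_0=\bC$.
If $A=\bC$, the right hand side of the required inequality is zero for all $N>0$.

So we assume that $A\ne\bC$. Choose $m>0$ such that $A_m\ne0$ and the algebra
$\bigoplus_k A_{mk}$ is generated by $A_m$. Let $u_0,\dots,u_s$ be a basis of $A_m$. The relations
between these elements define the normal variety $Z=\mathrm{Proj}\,A\subset\bP^s$.
Let $H$ be its hyperplane class. For large $k$ and $N=m(p+q)k$ we have
\begin{equation}\label{right}
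\bg(N\la,N\mu,N\nu)=\dim A_N=\chi(Z,k(p+q)H).
\end{equation}

The elements of $Q$ are polynomial functions on $W^*$. Since $\sigma$ is an automorphism, the
functions $\sigma u_i$ satisfy exactly the same relations as the $u_i$. Thus both
\[
\varphi_1=[u_0:\dots:u_s],\qquad \varphi_2=[\sigma u_0:\dots:\sigma u_s]
\]
are dominant rational maps from $W^*$ to $Z$. Let $Y\subset Z\times Z$ be the closure of the image
of $(\varphi_1,\varphi_2)$. Then $Y$ is irreducible and maps onto both factors.

A bihomogeneous polynomial $P$ on $\bP^s\times\bP^s$ vanishes on $Y$ if and only if
\[
P(u_0,\dots,u_s;\sigma u_0,\dots,\sigma u_s)=0.
\]
If $P$ has bidegree $(pk,qk)$, this expression is an element of $Q$ of weight
\[
pkm\,(\la,\mu,\nu)+qkm\,(\mu,\la,\nu)=(N\la^t,N\mu^t,N\nu).
\]
Hence the component of bidegree $(pk,qk)$ of the coordinate ring of $Y$ embeds into
$Q_{N\la^t,N\mu^t,N\nu}$. These components form the homogeneous coordinate ring of $Y$ in the
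Segre--Veronese embedding of bidegree $(p,q)$. So for large $k$
\begin{equation}\label{left}
\bg(N\la^t,N\mu^t,N\nu)\ge\chi(Y,k(pH_1+qH_2)).
\end{equation}

Choose $k_0\ge1$ such that \eqref{right}, \eqref{left} and the inequality of Lemma \ref{hilb} hold
for all $k\ge k_0$. Then $N_0=m(p+q)k_0$ has the required property.

For the ordinary Kronecker coefficients we take $W=E\T F\T G$. By \eqref{triple}, the components
of $Q=S(W)^U$ then have dimensions $g(\la,\mu,\nu)$, and the rest of the proof is unchanged. \qed

\end{document}
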